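# Scale-free escape of a repulsive condensate from a quantum well with power-law tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** A wave packet in a well with inverse-square tails and a ground state at the continuum edge is known to relax algebraically to a nonzero survival probability. We extend this law to a repulsive condensate described by the Gross–Pitaevskii equation. For weak coupling $g$ and generic confined initial states, the linear survival probability is multiplied by $(1+t/t_*)^{-2/(\alpha+1)}$. Here $|x|^{-\alpha}$ is the tail of the ground state density, and $t_*\propto g^{-(\alpha+1)/2}$ is given in closed form. We prove this with an error bounded by a power of $g$, uniformly in time. We also prove that a repulsion of any strength empties the well at an algebraic rate.

## 1. Introduction

How a confined wave packet leaves a trap at late times is decided at the edge of the continuous spectrum. Potentials with $x^{-2}$ tails are special in this respect, since their strength tunes the exponent of the resulting power law [1–3]. Miccichè *et al* [4] considered a well whose ground state, with density $\sim|x|^{-\alpha}$, lies exactly at this edge. They found that the survival probability approaches a plateau as $t^{-(\alpha-1)/2}$, and proposed to observe this with a Bose–Einstein condensate. Interactions were treated there only by simulation.

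Interacting condensates are known to tunnel nonexponentially [5]. Their decay is usually described by an adiabatic ansatz, in which the condensate follows a nonlinear resonance state with a population-dependent width [6–8]. Rigorous work addresses other situations: the radiation damping of isolated modes [9], or small solutions in potentials without eigenvalues, including inverse-square potentials and zero-energy resonances [10–12]. To our knowledge, no decay law has been proved for a condensate whose ground state touches the continuum.

In this paper we derive such a law, with no adiabatic assumption. Section 2 states the results and the identity on which they rest. Section 3 gives the proofs and the time scales relevant to the proposed experiment, and section 4 concludes. The linear estimates are derived in the appendix.

## 2. Power-law relaxation with interactions

In units where $\hbar$ and twice the mass equal one, the condensate obeys

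$$i\partial_t\Psi=H\Psi+g|\Psi|^2\Psi,\qquad H=-\partial_x^2+V(x),\qquad g\ge0.\tag{1}$$

We specify the well by its even, positive, normalized ground state $\psi_0$. With $W=-\psi_0'/\psi_0$ and $V=W^2-W'$ we have $H\psi_0=0$. We assume that $W$ is Lipschitz, that $W\ge0$ for $x\ge0$, and that for some $\alpha>1$

$$\partial_x^j\Big(W-\frac{\alpha}{2x}\Big)=O(x^{-3-j}),\qquad j=0,1,2,\quad x\to\infty.\tag{2}$$

Put $\nu=(\alpha+1)/2>1$. Then $\psi_0=A_0|x|^{-\alpha/2}(1+O(x^{-2}))$ and $V=(\nu^2-\frac14)x^{-2}+U$, with $U=O(x^{-4})$ and $U'=O(x^{-5})$. This class contains both wells of [4]: the square well with exact $x^{-2}$ tails, and the smooth well with $\psi_0=A_0(x^2+\gamma^2)^{-\alpha/4}$.

We call a normalized initial state $\Psi_0$ *confined* if $\Psi_0'$ and $x\Psi_0$ are square integrable. Equation (1) then has a unique global solution in this class, which depends continuously on $\Psi_0$ and conserves norm and energy [13]. For fixed $L>0$, the survival probability is

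$$P_g(t)=\int_{-L}^{L}|\Psi(x,t)|^2dx.\tag{3}$$

### 2.1. Theoretical predictions

Let $a_0=\int\psi_0\Psi_0\,dx$ and $I_1=\int_{-L}^L\psi_0^2\,dx$. The law found in [4] for $g=0$ is

$$P_0(t)\approx|a_0|^2I_1+\text{const}\times t^{-(\alpha-1)/2}.\tag{4}$$

To state its extension, we define

$$\kappa=\int\psi_0^4\,dx,\qquad R_0=\frac{8\pi A_0^2}{4^\nu\,\Gamma(\nu)^2},\qquad t_*=\frac1{\nu R_0\,(g\kappa|a_0|^2)^{\nu}}.\tag{5}$$

**Theorem 1.** *Let $\Psi_0$ be confined with $a_0\ne0$, and let $\delta=\min(\alpha-1,1)/80$. There are $C,g_0>0$, depending only on $V$, $L$ and $\Psi_0$, such that for $0<g\le g_0$ and all $t\ge0$*

$$\Big|P_g(t)-P_0(t)\Big(1+\frac t{t_*}\Big)^{-\frac2{\alpha+1}}\Big|\le C\min\Big\{gt,\ g^\delta\Big(1+\frac t{t_*}\Big)^{-\frac1{2\alpha+2}}\Big\}.\tag{6}$$

**Theorem 2.** *For every $g>0$ and every confined $\Psi_0$ there is a constant $C$ such that*

$$P_g(t)\le\sqrt{2L}\,\|\Psi(t)\|_{L^4}^2\le C\,t^{-1/(\alpha+1)}\ln t,\qquad t\ge2.\tag{7}$$

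Equation (6) describes three regimes. For $t\ll g^{-2/(\alpha+1)}$ the error is smaller than the algebraic term in (4), so the linear law holds. The plateau then lasts until $t\sim t_*$. Finally, for $t_*\ll t\ll t_*g^{-4\nu\delta/3}$, a second power law holds with vanishing relative error:

$$P_g(t)\simeq\frac{I_1}{g\kappa}\,(\nu R_0t)^{-2/(\alpha+1)}.\tag{8}$$

Its amplitude is independent of the initial state, and it spans arbitrarily many decades as $g\to0$. Its exponent decreases with $\alpha$, whereas that of (4) increases.

The mechanism is simple. A trapped population $N$ lifts the level to $E=g\kappa N$, where it leaks at the rate $R_0E^\nu$, a threshold law of Wigner's type [14]. The ansatz of [6–8] thus suggests

$$\dot N=-R_0(g\kappa N)^\nu N,\tag{9}$$

whose solution is the factor in (6). A proof must control an arbitrary initial transient. It must also show that the emitted atoms, which keep interacting, do not return.

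Below, $\|\cdot\|$ is the $L^2$ norm, $\langle x\rangle=(1+x^2)^{1/2}$ and $\theta=\min(\nu-1,\frac12)$. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds up to constants.

### 2.2. The role of the outgoing flow

Put $u=\sqrt g\,\Psi$, $n=|u|^2$ and $j=\mathrm{Im}\,\bar uu_x$, so that $n_t=-2j_x$. We compare $u$ with a *reference flow*, consisting of a complex function $f=p+iv$ and a density $\rho$, through

$$\mathcal E=\|\phi\|^2+\tfrac12\|n-\rho\|^2,\qquad\phi=(\partial_x-f)u.\tag{10}$$

This is a modulated energy of the kind used for semiclassical limits and quantum fluids [15–17]. For $f=ix/2t$ and $\rho=0$ it is proportional to the pseudo-conformal energy [18]. We define the defects

$$r=if_t+(f_x+f^2-V-\rho)_x,\qquad\sigma=\rho_t+2(v\rho)_x.\tag{11}$$

Using $\partial_x^2=(\partial_x+f)(\partial_x-f)+f_x+f^2$, we find

$$i\phi_t=-\phi_{xx}+(V+n-2f_x)\phi+[(n-\rho)_x-r]\,u.$$

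Since $\mathrm{Im}\,\bar\phi u=vn-j$, it follows that

$$\frac d{dt}\|\phi\|^2=-4\!\int\! v_x|\phi|^2+2\!\int\!(n-\rho)_x(vn-j)-2\,\mathrm{Im}\!\int\! r\bar\phi u .$$

Adding $\frac12\frac d{dt}\|n-\rho\|^2=2\int(n-\rho)_xj-\int(n-\rho)\rho_t$ and integrating by parts gives

$$\dot{\mathcal E}=-\int v_x\big[4|\phi|^2+(n-\rho)^2\big]-2\,\mathrm{Im}\int r\bar\phi u-\int\sigma\,(n-\rho).\tag{12}$$

In our application $f$ is Lipschitz, $r$ is bounded and $\sigma\in L^2$. The calculation is then legitimate for data with $u_{xx},x^2u\in L^2$, and the time-integrated identity extends to all confined data by continuity.

Equation (12) shows that an expanding flow, $v_x>0$, with small defects is stable. The phase of $u$ never has to be followed. Our task is to construct such a flow.

## 3. Derivation of the decay law

### 3.1. The leaking ground state

We work on $x\ge0$, and extend $f$ as an odd function and $\rho$ as an even one. Let $k>0$ be small, and put $y=kx$ and $R=R_0k^{2\nu}\ll k^2$. The symbol $O_*$ denotes a bound that also holds after applying $k\partial_k$ at fixed $x$.

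Appendix A.1 constructs an outgoing solution of $Hh=k^2h$. With $m=|h|^2$ and $h'/h=p_0+iv_0$, it satisfies $v_0=R/4m$ and, for a fixed $x_0>0$,

$$m\asymp\psi_0^2,\quad \frac m{\psi_0^2}=1+O_*(k+y^2),\quad p_0=-W+O_*(k^2\langle x\rangle)\qquad(y\le2),\tag{13}$$

$$v_0\asymp k,\quad\tilde f:=\frac{h'}h-ik=O_*(ky^{-2}),\quad\tilde f_x=O(k^2y^{-3})\qquad(y\ge1),\tag{14}$$

$$-p_0\gtrsim\frac1{x(1+y^2)}\quad(x\ge x_0),\qquad m'(0)=k^2+O_*(k^{2+\theta}).\tag{15}$$

Fix a smooth nonincreasing cutoff $\chi=\chi(y)$, equal to 1 for $y\le1$ and to 0 for $y\ge2$. Since $\langle x\rangle^\theta\psi_0^2$ is integrable, (13) gives $\int_0^\infty\chi m\,dx=\frac12+O_*(k^\theta)$ and $\int_0^\infty\chi m^2dx=\frac\kappa2+O_*(k^\theta)$.

We include the interaction through a real factor $w$, defined by

$$w(x)=1+\lambda\int_x^\infty\frac{dx'}{m(x')}\int_{x'}^\infty\chi m^2w^3,\qquad\lambda=\frac{m'(0)\,w(0)}{2\int_0^\infty\chi m^2w^3}.\tag{16}$$

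On the ball $\|w-1\|_\infty\le\frac12$ we have $\lambda\asymp k^2$. The integrand of the $x'$ integral is $O(\langle x'\rangle^{2-2\nu})$ and vanishes for $x'>2/k$. Hence (16) is a contraction with constant $O(k)$. Its fixed point is differentiable in $k$, and differentiating (16) yields

$$w-1=O_*(k\langle x\rangle^{2-2\nu}),\quad w'=O_*(k^2\langle x\rangle^{2-2\nu}),\quad\lambda=\frac{k^2}\kappa+O_*(k^{2+\theta}).\tag{17}$$

Moreover $w'\le0$. We now set

$$\rho=\lambda\chi mw^2,\quad\Theta=\frac{\int_0^x\rho}{\int_0^\infty\rho},\quad p=p_0+\frac{w'}w,\quad v_1=\frac{v_0\Theta}{w^2},\quad f_1=p+iv_1.$$

The choice of $\lambda$ ensures $f_1(0)=0$. For $y\ge2$ we have $\rho=0$ and $f_1=h'/h$. From $p_0'+p_0^2-v_0^2=V-k^2$ and $(mw')'=\rho mw$ we obtain

$$f_1'+f_1^2-V-\rho=-k^2+v_0^2-v_1^2+i\beta\chi,\qquad\beta=\frac R{4\int_0^\infty\chi mw^2}=\frac R2\big(1+O(k^\theta)\big).\tag{18}$$

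For $y\le2$ we have $v_0\asymp R\langle x\rangle^{2\nu-1}$ and $|v_0'|\lesssim v_0/\langle x\rangle$. The function $1-\Theta^2/w^4$ is $O(\langle x\rangle^{2-2\nu})$, and its derivative is $O(\langle x\rangle^{1-2\nu})$. Therefore

$$f_1=-W+O_*(k^2\langle x\rangle),\qquad(v_0^2-v_1^2)'=O(Rk^2\langle x\rangle)\qquad(y\le2).\tag{19}$$

Equations (13) and (17), with $\psi_0^2\lesssim\langle x\rangle^{-1}$, also give

$$\|\rho-k^2\psi_0^2/\kappa\|+\|k\partial_k\rho-2\rho\|\lesssim k^{2+\theta}.\tag{20}$$

The imaginary part of (18) reads $v_1'=\beta\chi-2pv_1$. For $x\le x_0$ we have $p\le Ck^2$ and $v_1\lesssim R$. For $x\ge x_0$ we have $p\le p_0$ and $v_1\asymp v_0$, and (15) applies. Thus the flow expands everywhere:

$$v_1'\gtrsim D:=\begin{cases}R\langle x\rangle^{2\nu-2},&y\le2,\\k^2y^{-3},&y>2,\end{cases}\qquad\quad v_1'\ge\frac R2(1-Ck^\theta)\quad(y\le2).\tag{21}$$

On $1\le y\le2$, the second bound follows from $D\asymp k^2\gg R$.

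### 3.2. The escaping cloud

We let $k$ decrease according to (9), with $k^2=g\kappa N$:

$$\dot k=-Rk/2,\qquad R=\frac1{\nu T},\qquad T=t+t_0,\quad t_0\ge0.$$

We consider times $t\ge t_1$, where $k(t_1)$ is small and $k(t_1)^2t_1\ge4$. Both properties persist, since $k^2t$ increases.

Far from the well, the wave number must record the time of emission. We therefore take

$$f=f_1+ib,\qquad b=(1-\chi)(K-k),$$

with a function $K(x,t)$ such that $K(0,t)=k$ and

$$0\le K_x\le\frac1{2t},\qquad K_x\lesssim R\quad(x\le kt),\qquad|K_t|+|K_{xx}|\lesssim Rk\quad(y\le2).\tag{22}$$

Then $b_x\ge0$, and $b_x=K_x$ for $y\ge2$. By (18),

$$r=i\partial_tf_1+(v_0^2-v_1^2)_x+i\beta k\chi'-b_t+(ib_x+2if_1b-b^2)_x.$$

On $1\le y\le2$ we have $b=O(R/k)$, $b_x=O(R)$, $b_t,b_{xx}=O(Rk)$, $f_1=O(k)$ and $f_1'=O(k^2)$. Together with (19), this gives $r=O(Rk^2\langle x\rangle)$ for $y\le2$. For $y>2$,

$$r=iK_{xx}-K_t-2KK_x+i\tilde f_t+2i(\tilde fb)_x.$$

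By (14) and (22), the last two terms are $O(Rky^{-2})$, except that for $x\ge kt$ the last one is $O(ky^{-2}/t)=O(t^{-3/2})$. Altogether,

$$r=\mathbf 1_{y>2}\,(iK_{xx}-K_t-2KK_x)+O(t^{-3/2})+r_1,\qquad|r_1|\lesssim\frac{Rk^2\langle x\rangle}{(1+y)^3}.\tag{23}$$

Next, (20) gives $\|\rho_t+R\rho\|\lesssim Rk^{2+\theta}$. For $y\le1$ we have $2(v\rho)_x=2\beta\rho$. For $1\le y\le2$, both $(v\rho)_x$ and $R\rho$ are $O(Rk^3)$. Hence

$$\|\sigma\|\lesssim Rk^{2+\theta}.\tag{24}$$

*Proof of Theorem 2.* Take $t_0=0$, $t_1$ large, and $K=k+x/2t$, which satisfies (22). Then $K_t+2KK_x=\dot k+k/t$, so $|r|\lesssim Rk$. By (21), $v_x\ge\frac R2(1-Ck^\theta)$ everywhere. Equation (12) gives

$$\frac d{dt}\frac{\mathcal E}{k^2}\le CRk^\theta\,\frac{\mathcal E}{k^2}+CR\Big(\frac{\mathcal E}{k^2}\Big)^{1/2}.$$

As $R=1/\nu t$ and $Rk^\theta$ is integrable in time, $\mathcal E^{1/2}\lesssim k\ln t$. Thus $\|n\|\le\|\rho\|+(2\mathcal E)^{1/2}\lesssim t^{-1/2\nu}\ln t$. For $2\le t\le t_1$, energy conservation suffices. ∎

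Theorem 1 needs a more accurate $K$. Define $B(x,t)\ge k$ by

$$x=2BT\big[1-(k/B)^{2\nu}\big].$$

Since $Tk^{2\nu}$ is constant, $B_t+2BB_x=0$. Furthermore $\partial x/\partial B=2T[1+(2\nu-1)(k/B)^{2\nu}]$, so that

$$\frac R4\le B_x\le\frac1{2T},\qquad|B_{xx}|\lesssim\frac1{kT^2}\lesssim\min(Rk,t^{-3/2}).$$

The atoms released at $t=0$ have wave number $x/2t$ instead. We join the two fields with a smooth convex function $\xi$, where $\xi(s)=0$ for $s\le-1$ and $\xi(s)=s$ for $s\ge1$:

$$K=B+t^{-1/2}\xi(s),\qquad s=t^{1/2}\Big(\frac x{2t}-B\Big).\tag{25}$$

For $x\le kt$ we have $s\le-1$, and hence $K=B$. Everywhere, $K_x=(1-\xi')B_x+\xi'/2t$. So (22) holds, and $K_x\ge R/4$. Direct differentiation gives

$$K_t+2KK_x=2t^{-1/2}(1-\xi')\,\xi B_x+t^{-3/2}\big[\xi'(\xi-s)-\tfrac12(\xi-s\xi')\big],$$

$$K_{xx}=(1-\xi')B_{xx}+t^{1/2}\xi''\big(1/2t-B_x\big)^2.$$

Both expressions are $O(t^{-3/2})$, and so $r=r_1+O(t^{-3/2})$.

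By (21), $v_x\ge R/4+c_0D$ with some $c_0>0$. We absorb $r_1$ in the damping term of (12), using

$$2|r_1\phi u|\le4c_0D|\phi|^2+\frac{|r_1|^2n}{4c_0D},\qquad\sup_x\frac{|r_1|^2}D\lesssim Rk^{\min(4,2\nu)}\le Rk^{2+\theta}.$$

Since $\|u\|^2=g$, we arrive at

$$\dot{\mathcal E}\le-\frac R2\,\mathcal E+C\big(g^{1/2}t^{-3/2}+Rk^{2+\theta}\big)\mathcal E^{1/2}+CgRk^{2+\theta}.\tag{26}$$

### 3.3. The initial transient

We must now show that a generic state comes close to the reference flow. Let $Q=\partial_x+W$, so that $H=Q^\dagger Q$. We remove the bound state by passing to the Darboux partner $H_1=QQ^\dagger=H+2W'$, a device familiar from virial arguments [19]. Appendix A.2 proves two smoothing estimates of Kato's type [20]:

$$\Big\|\int_0^te^{isH_1}F(s)\,ds\Big\|^2\lesssim\int_0^t\|\langle x\rangle F(s)\|^2ds,\tag{27}$$

$$\Big\|\int_0^te^{isH_1}a(s)\psi\,ds\Big\|\lesssim t^{(1-\theta)/2}\Big(\sup|a|+\int_0^t|\dot a|\,ds\Big)\quad\text{if }|\psi(x)|\lesssim\langle x\rangle^{-5/2}.\tag{28}$$

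Put $\eta=\theta/20=2\delta$, $t_1=g^{-1-\eta}$, $z(t)=\int\psi_0\Psi\,dx$ and $\Lambda=(x+2itQ)\Psi$.

**Lemma.** *For small $g>0$ and $0\le t\le t_1$,*

$$\|\Psi-z\psi_0\|_\infty\lesssim g^{-\eta}\langle t\rangle^{-5\eta},\qquad\big||z|^2-|a_0|^2\big|\lesssim g^{3\eta},\qquad\|\Lambda\|\lesssim g^{-1/2+5\eta/2}.\tag{29}$$

*For $g=0$, $\|\Psi-a_0\psi_0\|_\infty\lesssim\langle t\rangle^{-5\eta}$ for all $t\geq0$.*

*Proof.* The conservation laws give $\|\Psi\|_\infty\lesssim1$. Write

$$e^{-ix^2/4t}\Psi=c\psi_0+\omega,\qquad c=\Psi(0,t)/\psi_0(0).$$

Then $\omega(0)=0$, $\|\omega\|\lesssim1$ and $\|Q\omega\|=\|\Lambda\|/2t$. Since $\psi_0$ is nonincreasing in $|x|$, we have $|\omega(x)|\le\big|\int_0^x|Q\omega|\big|$. Hardy's inequality and $|W|\lesssim1/\langle x\rangle$ yield

$$\|\omega/x\|+\|\omega'\|\lesssim\|\Lambda\|/t,\qquad\|\omega\|_\infty^2\lesssim\min(1,\|\Lambda\|/t).\tag{30}$$

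From (1) and $QH=H_1Q$ we obtain $i\Lambda_t=H_1\Lambda+F+G$, where

$$F=-2(xW)'\Psi-4igtW|\Psi|^2\Psi,\qquad G=g\,(2|\Psi|^2\Lambda-\Psi^2\bar\Lambda).$$

Let $S(t)=1+\sup_{s\le t}\|\Lambda(s)\|$. We split $G$ into two parts, bounded by $Cg\psi_0^2|\Lambda|$ and by $Cg|\omega|^2|\Lambda|$. In Duhamel's formula we estimate the first by (27), using $\langle x\rangle\psi_0^2\lesssim1$. We estimate the second by unitarity, using $\|\omega(s)\|_\infty^2\lesssim(S/s)^{1/2}$. This gives

$$S(t)\lesssim1+\sup_{t'\le t}\Big\|\int_0^{t'}e^{isH_1}F\,ds\Big\|+g\,t^{1/2}S(t)^{3/2}.\tag{31}$$

By (27), the middle term is $\lesssim t^{1/2}(1+gt)\lesssim g^{-\eta}t^{1/2}\le g^{-1/2-3\eta/2}$. As long as $S\le g^{-1/2-2\eta}$, the last term is at most $g^{1/4-3\eta/2}S$ and can be absorbed. By continuity this remains true up to $t_1$, and $S\lesssim g^{-\eta}\langle t\rangle^{1/2}$.

For $t\ge1$, (30) and $\psi_0|e^{ix^2/4t}-1|\lesssim t^{-1/4}$ now give

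$$\|\Psi-c\psi_0\|_\infty\lesssim\epsilon:=g^{-\eta/2}t^{-1/4}.$$

If $\epsilon\le1$, we split $z-c=\int\psi_0(\Psi-c\psi_0)\,dx$ at $|x|=1/\epsilon$ and find $|z-c|\lesssim\epsilon^{1/2}+\epsilon^{\nu-1}\lesssim\epsilon^\theta$. This proves the first bound in (29), which is trivial if $\epsilon>1$ or $t<1$. For $g=0$ the same argument applies at all times, without the factors $g^{-\eta}$.

Next, $\dot z=-ig\int\psi_0|\Psi|^2\Psi\,dx$. Hence $|\dot z|\lesssim g$ and $|\frac d{dt}|z|^2|\lesssim g\|\Psi-z\psi_0\|_\infty$. Integration up to $t_1$ proves the second bound.

Finally, we replace $\Psi$ by $z\psi_0$ in $F$. The error has weighted norm $\|\langle x\rangle\,\cdot\,\|\lesssim g^{-2\eta}\langle t\rangle^{-5\eta}$, and is estimated by (27). The remaining two terms have the form (28), with $a=z$ or $a=gs|z|^2z$, for which the bracket in (28) is $O(g^{-2\eta})$. Thus (31) improves to $S\lesssim g^{-2\eta}t_1^{1/2-5\eta}\le g^{-1/2+5\eta/2}$. ∎

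### 3.4. Proof of Theorem 1

Duhamel's formula gives $|P_g-P_0|\lesssim gt$, and $t/t_*\lesssim gt$. This proves the first bound in (6), and also the second for $t\le g^{-1/2}$.

For $t\ge g^{-1/2}$ the lemma gives $P_0=|a_0|^2I_1+O(g^\delta)$, and the same holds for $P_g$ up to $t_1$. Since $t_1/t_*\lesssim g^{19\eta}$, (6) holds for all $t\le t_1$.

For $t\ge t_1$ we use the flow (25) with $t_0=t_*$. Then

$$k^2=k_0^2\,(1+t/t_*)^{-1/\nu},\qquad k_0^2=g\kappa|a_0|^2,$$

and $k(t_1)^2t_1\asymp g^{-\eta}$ is large, as required.

We first estimate $\mathcal E$ at $t=t_1$. Write

$$\phi=\sqrt g\,\Big(\frac\Lambda{2it_1}-d\,\Psi\Big),\qquad d=f+W-\frac{ix}{2t_1}.$$

For $y\le1$, (19) gives $|d|\lesssim k^2\langle x\rangle$. For $1/k\le x\le8kt_1$ we have $|d|\lesssim k$. For $x\ge8kt_1$, the bound $B\le k+x/4t_1$ implies $K=x/2t_1$, and so $d=\tilde f+W=O(1/x)$. Thus $|d|\lesssim k\min(1,k\langle x\rangle)$ and $|xd|\lesssim k^2t_1$. With (30) and (29),

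$$\|d\,\Psi\|\lesssim\|d\,\psi_0\|+\|xd\|_\infty\|\omega/x\|\lesssim k^{1+\theta/2}+k^2\|\Lambda\|\lesssim g^{1/2+5\eta/2}.$$

The term $\|\Lambda\|/t_1$ obeys the same bound. Equations (20) and (29) give $\|n-\rho\|\lesssim g^{1+3\eta}$. Therefore $\mathcal E(t_1)\lesssim g^{2+5\eta}$.

Now let $Y=(k_0/k)\,\mathcal E$. By (26), $\dot Y\le b_1Y^{1/2}+b_2$, where

$$b_1=C(k_0/k)^{1/2}\big(g^{1/2}t^{-3/2}+Rk^{2+\theta}\big),\qquad b_2=Cgk_0Rk^{1+\theta}.$$

Using $R\,dt=-2\,dk/k$ and $(k_0/k)^{1/2}\lesssim(t/t_1)^{1/4}$, we find

$$\int_{t_1}^\infty b_1\,dt\lesssim(g/t_1)^{1/2}+k_0^{2+\theta}\lesssim g^{1+\eta/2},\qquad\int_{t_1}^\infty b_2\,dt\lesssim g^{2+\theta/2}.$$

Hence $Y\lesssim g^{2+\eta}$ for all $t\ge t_1$. By (10) and (20),

$$P_g(t)=\frac{k^2I_1}{g\kappa}+O\Big(\frac{k^{2+\theta}+\mathcal E^{1/2}}g\Big)=|a_0|^2I_1\Big(\frac k{k_0}\Big)^2+O\Big(g^{\delta}\Big(\frac k{k_0}\Big)^{1/2}\Big).$$

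Together with $P_0=|a_0|^2I_1+O(g^\delta)$, this is (6). ∎

### 3.5. Time scales for an experimental realization

For the smooth well with $\alpha=4$, equation (5) gives $\kappa=5/(4\pi\gamma)$ and $R_0=8\gamma^3/(9\pi)$. The simulations of [4] use $\gamma=0.68$ and a coupling equal to $g=10^{-2}$ in our units. For these values $t_*\approx1.7\times10^6\,|a_0|^{-5}$, whereas the propagation times quoted there are of order $10^2$. The escape (8) therefore lies far beyond the simulated range.

Since $t_*\propto g^{-(\alpha+1)/2}$, weaker tails favour its observation. For $\alpha=2$, for instance, $P_g\propto t^{-2/3}$ sets in at $t_*\propto g^{-3/2}$. We have not computed $C$ or $g_0$, so these estimates do not certify a particular experiment.

## 4. Conclusions

The scale-free relaxation of [4] is the first stage of a two-stage process in a weakly repulsive condensate. The plateau that it reaches decays in turn, with exponent $2/(\alpha+1)$ and an explicit amplitude. No repulsive coupling leaves a permanent population in the well.

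The error in (6) is small at all times, but it is proved small relative to $P_g$ only in the window stated before (8). We have made no attempt to optimize $\delta$. At fixed $g$ and $t\to\infty$ our result is the upper bound (7), which has half the exponent of (8). Whether (8) persists in that limit remains open.

## Appendix A. Details on the linear solutions

### A.1. The outgoing solution

Define

$$Z(y)=\frac{i\pi}{\Gamma(\nu)}\Big(\frac y2\Big)^\nu H^{(1)}_\nu(y),\qquad\mathcal H(y)=y^{-\alpha/2}Z(y).$$

We use the following properties of Hankel functions [21].

- $Z$ has no zeros on $y\ge0$, and $Z(0)=1$. For bounded $y$, $Z'=O(y)$ and $Z''=O(1)$, because $\nu>1$.
- For $y\ge1$, $|\mathcal H|\asymp1$, $\mathcal H'/\mathcal H=i+O(y^{-2})$ and $(\mathcal H'/\mathcal H)'=O(y^{-3})$.
- For $\nu>\frac12$, the function $y|H_\nu^{(1)}(y)|^2$ has a negative derivative [21, §13.74]. With its expansions at $0$ and $\infty$, this gives $-\mathrm{Re}\,\mathcal H'/\mathcal H\asymp y^{-1}(1+y^2)^{-1}$.

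Let $h=A_0x^{-\alpha/2}Z(y)(1+e_1)$, with $e_1\to0$ at infinity. The Bessel Wronskian gives

$$\mathrm{Im}\,\bar hh'=2\pi A_0^2\,(k/2)^{2\nu}/\Gamma(\nu)^2=R/4.$$

For $y\ge1$,

$$\partial_y(\mathcal H^2\partial_ye_1)=\mathcal H^2k^{-2}U(y/k)(1+e_1).$$

The factor $k^{-2}U(y/k)$ is $O(k^2y^{-4})$, also after applying $k\partial_k$ at fixed $y$. The function $\mathcal H^{-2}$ has a bounded primitive, proportional to $\bar{\mathcal H}/\mathcal H$. Volterra iteration from infinity thus shows that $e_1$, $\partial_ye_1$ and $\partial_y^2e_1$ are $O(k^2y^{-3})$, as are their $k\partial_k$ derivatives at fixed $y$. Passing to fixed $x$ adds $y\partial_y$ to $k\partial_k$. This proves (14), and the first part of (15) for $y\ge1$.

For $y\le2$, write $h=\psi_0\zeta$ with $\zeta=Z(y)(1+e_2)$. Then

$$(\psi_0^2Z^2e_2')'=2k\Big(W-\frac\alpha{2x}\Big)\psi_0^2\,ZZ'\,(1+e_2).$$

On $1\le y\le2$ we already know that $e_2=O_*(k^2)$ and $e_2'=O_*(k^3)$. The factor $k(W-\alpha/2x)Z'$ is $O_*(k^2\langle x\rangle^{-2})$. Since $\psi_0$ is nonincreasing, inward integration of this equation and of its $k$ derivative gives $e_2'=O_*(k^2/\langle x\rangle)$ and $e_2=O_*(k)$. This proves (13). It also gives

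$$p_0=k\,\mathrm{Re}\,\mathcal H'/\mathcal H+O(x^{-3}+k^2/x)\qquad(x\ge1,\ y\le1),$$

which completes the first part of (15) for large $x_0$.

Finally, we integrate $(\psi_0^2\zeta')'=-k^2\psi_0^2\zeta$ against $\chi$:

$$\psi_0(0)^2\zeta'(0)=\int_0^\infty\psi_0^2\,(k^2\chi\zeta-k\chi'\zeta')\,dx=\frac{k^2}2+O_*(k^{2+\theta}).\tag{A.1}$$

This yields the stated value of $m'(0)$.

### A.2. The smoothing estimates

The potential $V_1=W^2+W'$ of $H_1\ge0$ is even and $O(\langle x\rangle^{-2})$. There is no zero mode, since $1/\psi_0\notin L^2$. The real even and odd solutions $\varphi_\pm$ at energy $E=k^2$, with unit amplitude at infinity, are therefore complete:

$$\|\psi\|^2=\frac1{2\pi}\sum_\pm\int_0^\infty\Big|\int\varphi_\pm\psi\,dx\Big|^2\,\frac{dE}k.\tag{A.2}$$

We claim that

$$|\varphi_\pm|\lesssim\min(1,k\langle x\rangle)^{\nu-1/2}.\tag{A.3}$$

Gronwall's inequality gives $|\varphi_\pm|\le\exp(k^{-1}\int_{|x|}^\infty|V_1|)$, which settles the case $k\langle x\rangle\gtrsim1$.

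For small $k$, note that $Qh$ solves the same equation, with amplitude $\asymp k^{\nu+1/2}$ at $+\infty$. Its Wronskian with $\varphi_\pm$ thus has modulus $\asymp k^{\nu+3/2}$. By (A.1), both $(Qh)(0)=\psi_0(0)\zeta'(0)$ and $(Qh)'(0)=-k^2h(0)$ have modulus $\asymp k^2$. Hence the nonzero Cauchy datum of $\varphi_\pm$ at the origin is $O(k^{\nu-1/2})$.

The function $q=\psi_0\varphi_\pm$ solves $(\psi_0^{-2}q')'=-k^2\psi_0^{-2}q$. The corresponding Volterra kernel is $k^2\psi_0^{-2}(s)\int_s^x\psi_0^2\lesssim k^2\langle s\rangle$. So $|q|\lesssim k^{\nu-1/2}$ on $[0,1/k]$, which proves (A.3).

Since $\nu>1$, (A.3) implies $\|\varphi_\pm/\langle x\rangle\|^2\lesssim k$. Inserting this in (A.2) and using Plancherel's theorem in time gives (27).

For $|\psi|\lesssim\langle x\rangle^{-5/2}$, (A.3) implies $k^{-1}|\int\varphi_\pm\psi\,dx|^2\lesssim E^\theta$. An integration by parts gives

$$\Big|\int_0^te^{isE}a\,ds\Big|\lesssim\min(t,1/E)\Big(\sup|a|+\int_0^t|\dot a|\,ds\Big).$$

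As $\int_0^\infty\min(t,1/E)^2E^\theta dE\asymp t^{1-\theta}$, (28) follows.
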